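\documentclass[12pt,twoside,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, fullpage}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linktoc=all, citecolor=blue, linkcolor=blue, urlcolor=blue}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand\ad{\mathrm{ad}}
\newcommand\id{\mathrm{id}}
\newcommand\spc{\mathrm{sp}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spf}{Spf}
\newcommand\OO{\mathcal{O}}
\newcommand\cA{\mathcal{A}}
\newcommand\cC{\mathcal{C}}
\newcommand\cJ{\mathcal{J}}
\newcommand\cK{\mathcal{K}}
\newcommand\fM{\mathfrak{M}}
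\newcommand\fU{\mathfrak{U}}
\newcommand\fV{\mathfrak{V}}
\newcommand\fW{\mathfrak{W}}
\newcommand\fX{\mathfrak{X}}
\newcommand\fY{\mathfrak{Y}}

\begin{document}

\title{Formal models of uniform adic spaces\\ via formal coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Dine's theorem that uniform qcqs adic spaces over a Tate affinoid base are equivalent to integrally closed formal schemes up to normalized formal blow-ups. The proof takes place on the generic fiber. A morphism extends to integrally closed models exactly when it satisfies a continuity condition, and a model is obtained from an explicit affinoid covering whose overlaps are cut out by equations $|f'/f|=1$.
\end{abstract}

\textit{2020 Mathematics Subject Classification:} 14G22, 14G45

\textit{Keywords:} uniform adic spaces, formal models, formal coverings, normalized formal blow-up

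\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Motivation}

By a theorem of Raynaud \cite{Raynaud}, proved in detail by Bosch and L\"utkebohmert (\cite{BL}, Theorem~4.1), quasi-compact quasi-separated (qcqs) rigid-analytic spaces are formal schemes up to admissible blow-ups. Fujiwara and Kato \cite{FK} take this as the definition of a rigid space in the absence of finiteness conditions, and Ayoub, Gallauer and Vezzani embed uniform analytic adic spaces into the resulting category (\cite{AGV}, Corollary~1.2.7). Dine \cite{Dine} identified the category of uniform qcqs adic spaces over a Tate affinoid base as a localization in its own right: one restricts to integrally closed models and normalizes the blow-ups. His theorem applies, for instance, to qcqs perfectoid spaces over such a base.

The proof in \cite{Dine}, which is the only one known to us, adapts the birational argument of \cite{BL}. It passes through the comparison of the generic fiber with the inverse limit of all admissible blow-ups, the theory of adically quasi-coherent algebras, and the construction of isomorphisms between towers of normalized blow-ups. The existence of models can also be deduced from \cite{AGV}, but that deduction relies on the birational patching of \cite{FK}, Ch.~II.

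We show that none of these tools is needed. The structure sheaf of an integrally closed model of $X$ is the direct image of $\OO_X^+$. To specify the model, one only has to say which open subsets of $X$ come from it. Thus the theorem becomes a statement about open subsets of $X$, and these can be written down.

\subsection{Main theorem}

Throughout, $R$ is a ring which is complete for the $\varpi$-adic topology, where $\varpi\in R$ is a non-zero-divisor, and the Tate ring $R[\varpi^{-1}]$ is sheafy. For a $\varpi$-torsion-free $R$-algebra $A$ we write $\overline{A}$ for its integral closure in $A[\varpi^{-1}]$. Put $S=\Spa(R[\varpi^{-1}],\overline{R})$.

A Tate ring is \textit{uniform} if its power-bounded elements form a bounded set, and \textit{stably uniform} if all its rational localizations are uniform. An adic space $X$ over $S$ is \textit{uniform} if $\OO_X(U)$ is uniform for every affinoid open $U\subseteq X$. All these rings are then stably uniform. The following notions are those of \cite{Dine}, with shortened names.

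\begin{mydef}[Models]\label{def:model}
Let $\fX$ be a $\varpi$-torsion-free formal scheme which is adic over $\Spf(R)$. A \textit{chart} of $\fX$ is an affine open $\Spf(A)$ such that $A[\varpi^{-1}]$ is stably uniform. We call $\fX$ a \textit{model} if it is locally stably uniform, that is, covered by charts. A model is \textit{integrally closed} (in its generic fiber) if $A=\overline{A}$ for every affine open $\Spf(A)$.
\end{mydef}

A model $\fX$ has a generic fiber $X=\fX_\eta^{\ad}$, glued from the spaces $\Spa(A[\varpi^{-1}],\overline{A})$, and a specialization map $\spc\colon X\to\fX$. We say that $\fX$ is a model of $X$.

\begin{mydef}[Normalized formal blow-ups]\label{def:blowup}
The \textit{normalization} of a model $\fX$ is the formal scheme $\Spf(\spc_*\OO_X^+)$, affine over $\fX$ (it exists by Corollary~\ref{cor:normalization}). Let $\cJ$ be an admissible ideal on a qcqs model $\fX$. The \textit{normalized formal blow-up} $\fX_{\cJ}\to\fX$ is obtained by normalizing the admissible formal blow-up of $\fX$ along $\cJ$.
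\end{mydef}

\begin{thm}[Dine \cite{Dine}, Theorem~1.5]\label{thm:main}
Let $\cC$ be the category of integrally closed qcqs models, with morphisms over $\Spf(R)$, and let $\cA$ be the category of uniform qcqs adic spaces over $S$. The class $\Sigma$ of compositions of normalized formal blow-ups is a right multiplicative system in $\cC$, and $\fX\mapsto\fX_\eta^{\ad}$ induces an equivalence of categories
\begin{equation*}
\cC[\Sigma^{-1}]\xrightarrow{\ \sim\ }\cA .
\end{equation*}
\end{thm}

No Noetherian or finite-type hypothesis is made. We do not treat the separate finite-type statement in \cite{Dine}, Theorem~1.6.

\subsection{Outline of the proof of Theorem \ref{thm:main}}

Call a subset of $X$ \textit{$\fX$-open} if it is the pre-image under $\spc$ of an open subset of $\fX$. There are three steps.

\begin{itemize}
\item (Morphisms are continuous maps) If $\fY$ is integrally closed, a morphism $Y\to X$ comes from at most one morphism $\fY\to\fX$. It comes from one exactly when $\fX$-open sets pull back to $\fY$-open sets (Proposition~\ref{prop:criterion}). The only geometric input is the surjectivity of $\spc$, for which one valuation ring suffices. This replaces the inverse limit theorem and the universal properties of normalizations and normalized blow-ups (\cite{Dine}, Theorem~4.13, Propositions~6.2 and~6.3).

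\item (Models are coverings) Suppose that $X$ is covered by affinoids $U_i$ and that each $U_i\cap U_j$ is a union of loci $|h|=1$ with $h\in\OO_X^+(U_i)$. By the first step, the formal schemes $\Spf(\OO_X^+(U_i))$ glue (Proposition~\ref{prop:gluing}). Normalization is a special case, so adically quasi-coherent algebras do not enter.

\item (Construction of a covering) To add an affinoid $U$ to a space $V$ which has a model, we choose one ideal $J\subseteq\OO_X^+(U)$ and extend it over $V$. We then cover $U\cup V$ by the loci where a local generator $f$ has maximal absolute value. The overlaps are given by $|f'/f|=1$, so the second step applies (Theorem~\ref{thm:existence}). This replaces the birational gluing argument, in which two towers of normalized blow-ups over $U\cap V$ are built, proved isomorphic and extended stage by stage (\cite{Dine}, Lemmas~5.18 and~6.5, Theorem~6.6).
\end{itemize}

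Several of the ingredients have a history. For rigid spaces over a field, the coverings of the second step are the formal coverings of Bosch \cite{Bosch}, or pure coverings (\cite{FvdP}, \S4.8). Morphisms are classically described there as in the first step; see \cite{Herz}, \S1.2. Scholze (\cite{Scholze}, Lemma~II.1.1) builds a model of a proper rigid space from a given covering whose overlaps are cut out by ratios of sections of a line bundle. The normalization used in \cite{Dine} is modeled on that of Pilloni and Stroh (\cite{PS}, Proposition~1.1). From \cite{BL} and \cite{Dine} we keep the induction on the number of affinoids and the product of ideals in Lemma~\ref{lem:opens} (cf.\ \cite{BL}, Lemma~4.4). The assertions of Lemma~\ref{lem:sp} are known (see \cite{Dine}, \S\S4--5), and the valuation argument in its proof is a standard one. Our contribution is to run the whole proof through formal coverings, and in particular the direct construction in the third step.

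\subsection{Outline of the paper}

Section~\ref{sec:generic} proves the criterion for extending morphisms, and Section~\ref{sec:coverings} turns coverings into models. Section~\ref{sec:blowups} describes normalized formal blow-ups by rational subsets. Section~\ref{sec:proof} constructs models and deduces Theorem~\ref{thm:main}. No result of \cite{Dine} or \cite{AGV} is used. Beyond textbook commutative algebra and the calculus of fractions, we quote the sheafiness of stably uniform rings and the foundational facts (H1), (H2), (B) and (E) stated below.

\subsection{AI disclosure}

This paper was written by Claude, an AI model.

\section{Generic fiber and specialization map}\label{sec:generic}

For an open subset $W$ of an adic space and $h\in\OO^+(W)$, put
\begin{equation*}
W(1/h)=\{\,x\in W : |h(x)|=1\,\}.
\end{equation*}
Let $\Spf(A)$ be a chart. Stably uniform Tate rings are sheafy (\cite{BV}, \cite{Mihara}), so $U=\Spa(A[\varpi^{-1}],\overline{A})$ is an adic space. We recall two facts from \cite{Huber}, \S1 and Proposition~2.1.

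\begin{enumerate}
\item[(H1)] Let $J\subseteq A$ be a finitely generated ideal containing a power of $\varpi$, and let $f\in J$. The rational subsets
\begin{equation*}
U(J/f)=\{\,x\in U : |a(x)|\leq|f(x)|\text{ for all }a\in J\,\}
\end{equation*}
are affinoid and form a basis of the topology of $U$. If $B$ is the $\varpi$-adic completion of $A[J/f]\subseteq A[f^{-1}]$, then $B$ is $\varpi$-torsion-free and $U(J/f)=\Spa(B[\varpi^{-1}],\overline{B})$. Moreover, $\overline{B}=\OO_U^+(U(J/f))$ is the completion of the integral closure of $A[J/f]$ in $A[(\varpi f)^{-1}]$.

\item[(H2)] Morphisms from an adic space $Y$ to $U$ correspond bijectively to continuous ring maps $A[\varpi^{-1}]\to\OO_Y(Y)$ which send $\overline{A}$ into $\OO_Y^+(Y)$.
\end{enumerate}

The specialization map $U\to\Spf(A)$ is given by $\spc(x)=\{\,a\in A : |a(x)|<1\,\}$. For $h\in A$ we have $\spc^{-1}(D(h))=U(1/h)$. By (H1) with $J=A$, the open set $D(h)$ is a chart with generic fiber $U(1/h)$. Hence the construction glues over the charts of any model $\fX$. It gives an adic space $X$ over $S$, a continuous map $\spc\colon X\to\fX$ and a map of sheaves $\OO_{\fX}\to\spc_*\OO_X^+$, all functorial in $\fX$.

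\begin{notation}
The generic fiber of a model is denoted by the corresponding Roman letter. In particular, an open subset $\fW\subseteq\fX$ has generic fiber $W=\spc^{-1}(\fW)$, and these are the $\fX$-open subsets of $X$. The generic fiber of a morphism $a$ is denoted by $a_\eta$, and $a$ is called an \textit{extension} of $a_\eta$.
\end{notation}

\begin{lemma}\label{lem:sp}
Let $\fX$ be a model.
\begin{enumerate}[(1)]
\item The map $\spc\colon X\to\fX$ is surjective. Thus an open subset $\fW\subseteq\fX$ is determined by its generic fiber, namely $\fW=\spc(W)$.
\item The space $X$ is uniform. It is qcqs if and only if $\fX$ is.
\item If $\fX$ is covered by charts $\Spf(A)$ with $A=\overline{A}$, then $\OO_{\fX}=\spc_*\OO_X^+$ and $\fX$ is integrally closed.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mathfrak{p}$ be a point of a chart $\Spf(A)$, so that $\varpi\in\mathfrak{p}$. The non-zero-divisor $\varpi$ is not nilpotent in $A_{\mathfrak{p}}$, so it lies outside some prime $\mathfrak{q}\subseteq\mathfrak{p}$. Choose a valuation ring $\Lambda$ dominating the local domain $(A/\mathfrak{q})_{\mathfrak{p}}$ (\cite{Stacks}, Tag~00IA). The complement of $\mathfrak{n}=\bigcap_n\varpi^n\Lambda$ consists exactly of the divisors of powers of $\varpi$. Hence $\mathfrak{n}$ is prime, and in the valuation ring $\Lambda/\mathfrak{n}$ the values $|\varpi|^n$ are non-zero and tend to $0$. The map $A\to\Lambda/\mathfrak{n}$ therefore defines a continuous valuation $x$ on $A[\varpi^{-1}]$ which is at most $1$ on $\overline{A}$. By domination, $\spc(x)=\mathfrak{p}$.

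(2) An affinoid open $V\subseteq X$ is a finite union of rational subsets $V_j$ of generic fibers of charts. By the sheaf property, $\OO_X(V)\to\prod_j\OO_X(V_j)$ is a topological embedding. It preserves power-bounded elements and its target is uniform, so $\OO_X(V)$ is uniform.

An open set $\fW\subseteq\fX$ is quasi-compact if and only if $W$ is. Indeed, charts have affinoid generic fibers, and $\fW=\spc(W)$. Applying this to $\fX$ and to the intersections of two charts gives the second assertion.

(3) Let $\fU=\Spf(A)$ be a chart with $A=\overline{A}$, and let $h\in A$. Then $A[h^{-1}]$ is integrally closed in $A[(\varpi h)^{-1}]$. By (H1), $\OO_X^+(U(1/h))$ is the completion of $A[h^{-1}]$, which is $\OO_{\fX}(D(h))$. So the two sheaves agree on a basis. For an arbitrary affine open $\fV=\Spf(B)$ it follows that $B=\OO_X^+(V)$, and this ring is integrally closed in $\OO_X(V)\supseteq B[\varpi^{-1}]$.
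\end{proof}

\begin{cor}\label{cor:units}
Let $\fX$ be an integrally closed model, let $W$ be $\fX$-open and let $h\in\OO_X^+(W)$. Then $W(1/h)$ is $\fX$-open.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:sp}(3), $h$ is a section of $\OO_{\fX}$ over $\fW$. The set $W(1/h)$ is the pre-image of the open subset of $\fW$ on which $h$ is invertible.
\end{proof}

\begin{prop}[Extension of morphisms]\label{prop:criterion}
Let $\fX$ be a model covered by charts $\fU_i$, let $\fY$ be an integrally closed model, and let $\varphi\colon Y\to X$ be a morphism over $S$. Then $\varphi$ has at most one extension $\fY\to\fX$. It has one if and only if every $\varphi^{-1}(U_i)$ is $\fY$-open.
\end{prop}

\begin{proof}
If $\fX=\Spf(A)$ is a single chart, then Lemma~\ref{lem:sp}(3) and (H2) give
\begin{equation*}
\Hom_{R}(\fY,\fX)=\Hom_{R\text{-alg}}(A,\OO_{\fY}(\fY))=\Hom_{R\text{-alg}}(A,\OO_Y^+(Y))=\Hom_S(Y,X).
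\end{equation*}
Continuity of the ring maps is automatic, since it can be tested on the charts of $\fY$, whose rings are $\varpi$-adic. So in this case every $\varphi$ has a unique extension.

In general, let $a$ be an extension of $\varphi$. The open set $a^{-1}(\fU_i)$ has generic fiber $\varphi^{-1}(U_i)$. Hence the latter is $\fY$-open, and it determines $a^{-1}(\fU_i)$ by Lemma~\ref{lem:sp}(1). The first case then determines $a$ on $a^{-1}(\fU_i)$. This proves uniqueness.

Conversely, suppose that $\varphi^{-1}(U_i)$ is the generic fiber of an open set $\fY_i\subseteq\fY$. These open sets cover $\fY$ by Lemma~\ref{lem:sp}(1). The first case provides extensions $\fY_i\to\fU_i$, and they agree on overlaps by uniqueness.
\end{proof}

\section{Formal coverings}\label{sec:coverings}

Let $X$ be a uniform adic space over $S$ and let $U\subseteq X$ be an affinoid open. The ring $\OO_X^+(U)$ is open and bounded in $\OO_X(U)$, so it is complete and its topology is $\varpi$-adic. By Lemma~\ref{lem:sp}(3), $\Spf(\OO_X^+(U))$ is an integrally closed model of $U$.

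\begin{mydef}[Formal covering]\label{def:covering}
A subset of $U$ is \textit{formal in $U$} if it is a union of sets $U(1/h)$ with $h\in\OO_X^+(U)$. Equivalently, it is the generic fiber of an open subset of $\Spf(\OO_X^+(U))$. A covering $(U_i)_i$ of $X$ by affinoid opens is \textit{formal} if $U_i\cap U_j$ is formal in $U_i$ for all $i,j$.
\end{mydef}

If $\fU=\Spf(A)$ is a chart of any model $\fX$, then every $\fX$-open subset of $U$ is formal in $U$, because $A\subseteq\OO_X^+(U)$. In particular, the generic fibers of the charts of $\fX$ are a formal covering. Here is the converse.

\begin{prop}\label{prop:gluing}
Let $(U_i)_i$ be a formal covering of a uniform adic space $X$ over $S$. Then $X$ has an integrally closed model which is covered by the charts $\fU_i=\Spf(\OO_X^+(U_i))$.
\end{prop}

\begin{proof}
Let $\fU_{ij}\subseteq\fU_i$ be the open subset with generic fiber $U_i\cap U_j$. Since $\fU_j$ is a single chart, Proposition~\ref{prop:criterion} extends the inclusion $U_i\cap U_j\to U_j$ to a morphism $\theta_{ij}\colon\fU_{ij}\to\fU_j$. It commutes with the specialization maps, which are surjective. Hence it maps $\fU_{ij}\cap\fU_{ik}$ into $\fU_{ji}\cap\fU_{jk}$ for every $k$. The identities $\theta_{ii}=\id$ and
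\begin{equation*}
\theta_{jk}\circ\theta_{ij}=\theta_{ik}\qquad\text{on }\fU_{ij}\cap\fU_{ik}
\end{equation*}
hold on generic fibers, so they hold by uniqueness of extensions. Taking $k=i$ shows that $\theta_{ij}\colon\fU_{ij}\to\fU_{ji}$ is an isomorphism. Thus the $\fU_i$ glue to a model of $X$, which is integrally closed by Lemma~\ref{lem:sp}(3).
\end{proof}

\begin{cor}[Normalization]\label{cor:normalization}
Every model $\fX$ has a normalization $\nu\colon\fX^{\nu}\to\fX$. It is an integrally closed model of $X$ with $\nu_\eta=\id$, and the pre-image of a chart $\fU$ is the chart $\Spf(\OO_X^+(U))$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:gluing} to the generic fibers of all charts of $\fX$, and call the result $\fX^\nu$. By Proposition~\ref{prop:criterion}, $\id_X$ extends to a morphism $\nu\colon\fX^\nu\to\fX$. The open sets $\nu^{-1}(\fU)$ and $\Spf(\OO_X^+(U))$ have the same generic fiber, so they coincide. Hence $\nu$ is affine and $\nu_*\OO_{\fX^\nu}=\spc_*\OO_X^+$, which means that $\fX^\nu=\Spf(\spc_*\OO_X^+)$.
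\end{proof}

\section{Normalized formal blow-ups}\label{sec:blowups}

Let $\fX$ be a qcqs model. An \textit{admissible ideal} $\cJ\subseteq\OO_{\fX}$ is the pre-image of a quasi-coherent ideal of finite type on one of the schemes $(|\fX|,\OO_{\fX}/\varpi^n)$; see \cite{FK}, Ch.~I, \S3.7. On a chart $\fU=\Spf(A)$ it corresponds to a finitely generated ideal $J=\cJ(\fU)$ containing a power of $\varpi$. Products of admissible ideals are admissible. We use two standard facts.

\begin{enumerate}
\item[(B)] Over $\fU$, the admissible formal blow-up along $\cJ$ is by definition the $\varpi$-adic completion of $\Proj(\bigoplus_m J^m)$. It is covered by the formal spectra of the completions of $A[J/f]$ for $f\in J$. The piece for $f$ meets the piece for $g$ in its open subset $D(g/f)$. See \cite{FK}, Ch.~II, \S1.1, and \cite{Stacks}, Tag~0804.

\item[(E)] A quasi-coherent ideal of finite type on a quasi-compact open subset of a qcqs scheme extends to such an ideal on the whole scheme (\cite{EGA}, \S6.9, or \cite{Stacks}, Tag~01PF). Applied modulo $\varpi^n$, this extends any admissible ideal on a quasi-compact open subset of $\fX$ to an admissible ideal on $\fX$.
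\end{enumerate}

For $x\in X$ put
\begin{equation*}
|\cJ(x)|=\max\{\,|a(x)| : a\in\cJ_{\spc(x)}\,\}.
\end{equation*}
The maximum is attained on any finite set of generators, and it is non-zero because $\cJ$ contains a power of $\varpi$. It is multiplicative in $\cJ$. For a chart $\fU$ and $f\in\cJ(\fU)$, the rational subset in (H1) is
\begin{equation*}
U(\cJ/f)=\{\,x\in U : |f(x)|=|\cJ(x)|\,\}.
\end{equation*}
These sets cover $U$ as $f$ runs through any set of generators of $\cJ(\fU)$.

\begin{lemma}\label{lem:blowup}
The normalized formal blow-up $\fX_{\cJ}\to\fX$ is an isomorphism on generic fibers, and $\fX_{\cJ}\in\cC$. Each $U(\cJ/f)$ is the generic fiber of a chart of $\fX_{\cJ}$.
\end{lemma}

\begin{proof}
By (H1), the pieces in (B) are charts with generic fibers $U(\cJ/f)$. The overlap $D(g/f)$ has generic fiber
\begin{equation*}
\{\,x\in U(\cJ/f) : |g(x)|=|f(x)|\,\}=U(\cJ/f)\cap U(\cJ/g).
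\end{equation*}
So these generic fibers glue to $U$, and the admissible formal blow-up is a model of $X$. Now apply Corollary~\ref{cor:normalization} and Lemma~\ref{lem:sp}(2).
\end{proof}

\begin{lemma}\label{lem:opens}
Given finitely many quasi-compact open subsets $W_i\subseteq X$, there is an admissible ideal $\cJ$ on $\fX$ such that every $W_i$ is $\fX_{\cJ}$-open.
\end{lemma}

\begin{proof}
By (H1), each $W_i$ is a finite union of rational subsets of generic fibers of charts. So we may assume that $W_i=U_i(\cJ_i/f_i)$ for a chart $\fU_i$ and an admissible ideal $\cJ_i$ on $\fU_i$. Extend each $\cJ_i$ to $\fX$ by (E), and put $\cJ=\prod_i\cJ_i$.

Fix $i$ and let $\cK=\prod_{j\neq i}\cJ_j$. For $x\in U_i$ and $g\in\cK(\fU_i)$, the equality $|(f_ig)(x)|=|\cJ(x)|$ holds if and only if $|f_i(x)|=|\cJ_i(x)|$ and $|g(x)|=|\cK(x)|$. For each $x$, some $g$ satisfies the last condition. Therefore
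\begin{equation*}
W_i=\bigcup_{g\in\cK(\fU_i)}U_i(\cJ/f_ig),
\end{equation*}
and this set is $\fX_{\cJ}$-open by Lemma~\ref{lem:blowup}.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{thm}\label{thm:existence}
Every uniform qcqs adic space $X$ over $S$ has a finite formal covering, and hence a model in $\cC$.
\end{thm}

\begin{proof}
The second assertion follows from the first by Proposition~\ref{prop:gluing} and Lemma~\ref{lem:sp}(2). We use induction on the number of affinoids needed to cover $X$, the affinoid case being trivial. So let $X=U\cup V$, where $U$ is an affinoid open and the open subspace $V$ has a model $\fV\in\cC$. Put $\fU=\Spf(\OO_X^+(U))$.

The set $W=U\cap V$ is quasi-compact. After replacing $\fV$ by a normalized formal blow-up (Lemma~\ref{lem:opens}), we may assume that $W$ is the generic fiber of an open subset $\fW\subseteq\fV$, which is then quasi-compact. Cover $\fV$ by charts $\fV_1,\dots,\fV_m$.

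\textit{The covering.} By Lemma~\ref{lem:opens}, there is an admissible ideal $\cJ$ on $\fU$ such that every $U\cap V_k$ is $\fU_{\cJ}$-open. The elements of $\cJ(\fU)$ restrict to elements of $\OO_X^+(W)=\OO_{\fV}(\fW)$, and they generate an admissible ideal on $\fW$. By (E), it extends to an admissible ideal $\cK$ on $\fV$. Then $|\cJ(x)|=|\cK(x)|$ for $x\in W$, so we may define
\begin{equation*}
\delta(x)=|\cJ(x)|\quad\text{for }x\in U,\qquad\delta(x)=|\cK(x)|\quad\text{for }x\in V.
\end{equation*}
Fix finite sets of generators of $\cJ(\fU)$ and of each $\cK(\fV_k)$. Consider the pairs $(P,f)$ in which either $P=U$ and $f$ is one of the generators of $\cJ(\fU)$, or $P=V_k$ and $f$ is one of the generators of $\cK(\fV_k)$. We have $|f|\leq\delta$ on $P$, and $X$ is covered by the finitely many affinoids
\begin{equation*}
Q(P,f)=\{\,x\in P : |f(x)|=\delta(x)\,\}.
\end{equation*}

\textit{The covering is formal.} Let $Q=Q(P,f)$ and $Q'=Q(P',f')$. Put $\fM=\fU_{\cJ}$ if the pair $(P,f)$ is of the first kind, and $\fM=\fV_{\cK}$ if it is of the second kind. By Lemma~\ref{lem:blowup}, $Q$ is the generic fiber of a chart of the integrally closed model $\fM$.

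The set $Q\cap P'$ is $\fM$-open. Indeed, in the first case $U\cap P'$ is $\fM$-open by the choice of $\cJ$. In the second case $V\cap P'$ is $W$ or some $V_k$, so it is $\fV$-open and hence $\fM$-open.

On $Q\cap P'$ we have $|f'|\leq\delta=|f|\neq0$. Thus $h=f'/f$ lies in $\OO_X^+(Q\cap P')$, and
\begin{equation*}
Q\cap Q'=\{\,x\in Q\cap P' : |h(x)|=1\,\}.
\end{equation*}
By Corollary~\ref{cor:units} this set is $\fM$-open, so it is formal in $Q$.
\end{proof}

\begin{lemma}\label{lem:full}
Let $\fX,\fY\in\cC$ and let $\varphi\colon Y\to X$ be a morphism over $S$. There are a normalized formal blow-up $s\colon\fY'\to\fY$ and a morphism $a\colon\fY'\to\fX$ with $a_\eta=\varphi\circ s_\eta$.
\end{lemma}

\begin{proof}
Cover $\fX$ by finitely many charts $\fU_i$. The sets $\varphi^{-1}(U_i)$ are quasi-compact, because $Y$ is quasi-compact, $X$ is quasi-separated, and morphisms of Tate affinoids pull rational subsets back to rational subsets. By Lemma~\ref{lem:opens}, they are all $\fY'$-open for some normalized formal blow-up $\fY'$ of $\fY$. Now apply Proposition~\ref{prop:criterion}.
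\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The generic fiber functor maps $\cC$ to $\cA$ by Lemma~\ref{lem:sp}(2). It is faithful by Proposition~\ref{prop:criterion}, and it inverts $\Sigma$ by Lemma~\ref{lem:blowup}. We check the three axioms of a right multiplicative system (\cite{Stacks}, Tag~04VC).
\begin{enumerate}[(1)]
\item The class $\Sigma$ is closed under composition. It contains the identities, which are the normalized formal blow-ups along unit ideals.
\item Let $b\colon\fY\to\fX$ be a morphism in $\cC$ and let $t\colon\fX'\to\fX$ lie in $\Sigma$. Lemma~\ref{lem:full}, applied to $t_\eta^{-1}\circ b_\eta$, gives $s\colon\fY'\to\fY$ in $\Sigma$ and $a\colon\fY'\to\fX'$ with $(t\circ a)_\eta=(b\circ s)_\eta$. By faithfulness, $t\circ a=b\circ s$.
\item If $t\circ a=t\circ b$ with $t\in\Sigma$, then $a_\eta=b_\eta$, so $a=b$.
\end{enumerate}
Consequently, every morphism of $\cC[\Sigma^{-1}]$ is a fraction $a\circ s^{-1}$ with $s\in\Sigma$, and any two parallel morphisms can be written with the same denominator. If $a\circ s^{-1}$ and $b\circ s^{-1}$ have the same image in $\cA$, then $a_\eta=b_\eta$ and $a=b$. So the functor $\cC[\Sigma^{-1}]\to\cA$ is faithful. It is full by Lemma~\ref{lem:full} and essentially surjective by Theorem~\ref{thm:existence}.
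\end{proof}

\begin{thebibliography}{99}

\bibitem{AGV} J.~Ayoub, M.~Gallauer and A.~Vezzani. The six-functor formalism for rigid analytic motives. \textit{Forum Math. Sigma} 10 (2022), e61.

\bibitem{Bosch} S.~Bosch. Zur Kohomologietheorie rigid analytischer R\"aume. \textit{Manuscripta Math.} 20 (1977), 1--27.

\bibitem{BL} S.~Bosch and W.~L\"utkebohmert. Formal and rigid geometry. I. Rigid spaces. \textit{Math. Ann.} 295 (1993), 291--317.

\bibitem{BV} K.~Buzzard and A.~Verberkmoes. Stably uniform affinoids are sheafy. \textit{J. Reine Angew. Math.} 740 (2018), 25--39.

\bibitem{Dine} D.~Dine. Formal models for relative adic spaces. Preprint, arXiv:2507.11073.

\bibitem{FvdP} J.~Fresnel and M.~van der Put. \textit{Rigid Analytic Geometry and Its Applications}. Progress in Mathematics 218, Birkh\"auser, 2004.

\bibitem{FK} K.~Fujiwara and F.~Kato. \textit{Foundations of Rigid Geometry I}. EMS Monographs in Mathematics, European Mathematical Society, 2018.

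\bibitem{EGA} A.~Grothendieck and J.~Dieudonn\'e. \textit{\'El\'ements de g\'eom\'etrie alg\'ebrique I}. Grundlehren der mathematischen Wissenschaften 166, Springer, 1971.

\bibitem{Herz} G.~Herz. On representations attached to semistable vector bundles on Mumford curves. Preprint, arXiv:math/0507407.

\bibitem{Huber} R.~Huber. A generalization of formal schemes and rigid analytic varieties. \textit{Math. Z.} 217 (1994), 513--551.

\bibitem{Mihara} T.~Mihara. On Tate's acyclicity and uniformity of Berkovich spectra and adic spectra. \textit{Israel J. Math.} 216 (2016), 61--105.

\bibitem{PS} V.~Pilloni and B.~Stroh. Cohomologie coh\'erente et repr\'esentations galoisiennes. \textit{Ann. Math. Qu\'e.} 40 (2016), 167--202.

\bibitem{Raynaud} M.~Raynaud. G\'eom\'etrie analytique rigide d'apr\`es Tate, Kiehl, \dots. \textit{M\'em. Soc. Math. France} 39--40 (1974), 319--327.

\bibitem{Scholze} P.~Scholze. On torsion in the cohomology of locally symmetric varieties. \textit{Ann. of Math.} 182 (2015), 945--1066. Numbering as in arXiv:1306.2070.

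\bibitem{Stacks} The Stacks Project Authors. \textit{The Stacks Project}. \url{https://stacks.math.columbia.edu}.

\end{thebibliography}

\end{document}
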